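\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\BSD}{BSD}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A local--global principle for BSD twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

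\begin{abstract}
BSD twins are non-isomorphic elliptic curves which cannot be told apart by
their $L$-functions, Mordell--Weil groups, regulators, periods, Tamagawa
numbers or Tate--Shafarevich groups. Shiga obtained twins over $\Q$ from
certain special $2$-isogenies. Over every number field, we determine exactly
which isogenies of degree $2$ or $3$ have quadratic twists that are twins.
Apart from rational $2$-torsion, the only obstruction comes from Tamagawa
numbers and periods. Over a totally real field, every $3$-isogeny gives twins
for a positive proportion of twists. We also show that the number of curves
over $\Q$ of height at most $X$ which have a twin is of exact order $X^{1/2}$,
and we construct twins of rank one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Question}

For an elliptic curve $E$ over a number field $K$, put
\[
\BSD(E/K)=\bigl(L(E/K,s),\,E(K),\,\Reg(E/K),\,\Omega_E,\,(c_v(E))_v,\,
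\Sha(E/K)\bigr).
\]
Here $c_v(E)$ is the Tamagawa number at the finite place $v$, and $\Omega_E$
is the global period, which for $K=\Q$ is the real period. Groups are compared
up to isomorphism. Following Shiga \cite{Shiga}, we say that non-isomorphic
curves $E,E'$ are \emph{BSD twins} if $\BSD(E/K)=\BSD(E'/K)$.

Twins over $\Q$ are isogenous, by Faltings's theorem. Shiga proved that
infinitely many exist. The construction twists a $2$-isogeny which is
\emph{balanced}, meaning that $\Q(E[2])=\Q(E'[2])$, and which satisfies
further conditions on its reduction and its Selmer groups. All the resulting
twins have rank zero. This leaves the following problem.

\begin{question}
Which isogenies can be twisted into a pair of BSD twins? How often does an
elliptic curve have a twin?
\end{question}

None of our results assumes the BSD conjecture or the finiteness of $\Sha$.

\subsection{Main results}

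Call an isogenous pair $(E,E')$ \emph{matched} if $\Omega_E=\Omega_{E'}$ and
$c_v(E)=c_v(E')$ for every finite place $v$. This condition depends only on
the isogeny over the completions of $K$. Twins are matched. Our main theorem
is a converse up to quadratic twist.

\begin{theorem}[=Theorems \ref{degreetwo} and \ref{degreethree}]\label{main}
Let $K$ be a number field, and let $E\to E'$ be an isogeny of degree $2$ or
$3$ between non-isomorphic elliptic curves over $K$. The following are
equivalent.
\begin{enumerate}
\item $E^D$ and $E'^D$ are BSD twins for some $D\in K^\times/K^{\times2}$.
\item $E^D$ and $E'^D$ are BSD twins for infinitely many
$D\in K^\times/K^{\times2}$.
\item $E(K)[2]\cong E'(K)[2]$, and $(E^D,E'^D)$ is matched for some $D$.
\end{enumerate}
\end{theorem}

Condition (3) can be decided by finitely many local computations
(Proposition \ref{finitecheck} and Lemma \ref{oddclass}). In degree $2$ it may
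fail. In odd degree it always holds over a totally real field, and we obtain
the following.

\begin{theorem}[=Theorem \ref{oddtheorem}]\label{introodd}
Let $E\to E'$ be an isogeny of odd prime degree $p$ over a totally real
field $K$.
\begin{enumerate}
\item If $p=3$, then $E^D$ and $E'^D$ are BSD twins for a positive proportion
of $D$.
\item If $K=\Q$, then for infinitely many $D$ the groups $\Sha(E^D/\Q)$ and
$\Sha(E'^D/\Q)$ are finite of the same order, and the other five entries of
the BSD data agree.
\end{enumerate}
\end{theorem}

We next count twins over $\Q$. Write each curve uniquely as $y^2=x^3+Ax+B$
with $A,B\in\Z$ and with no prime $q$ such that $q^4\mid A$ and $q^6\mid B$.
Its height is $\max(|A|^3,B^2)$. Among the curves of height at most $X$, let
$I(X)$ count those which share their $L$-function with another curve, and let
$T(X)$ count those which have a BSD twin.

\begin{theorem}[=Theorem \ref{count}]\label{introcount}
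We have $T(X)\asymp X^{1/2}\asymp I(X)$. All but $o(X^{1/2})$ of the curves
counted by $T(X)$ have $j$-invariant $0$.
\end{theorem}

Thus, when the $L$-function fails to determine a curve, the whole BSD data
also fail in a positive proportion of cases.

Finally, Shiga showed that twins over $\Q$ linked by an isogeny of prime degree
have even analytic rank. In composite degree this restriction can disappear.

\begin{theorem}[=Theorem \ref{rankone}]\label{introrank}
A positive proportion of the quadratic twists of the pair
\[
y^2+y=x^3+x^2+x,\qquad y^2+y=x^3+x^2-769x-8470
\]
are BSD twins of rank one with the same Kodaira symbols and the same minimal
discriminant.
\end{theorem}

These results do not answer the Question in every degree. For $p\ge5$ we prove
only the equality of the orders of the Tate--Shafarevich groups, not an
isomorphism. We also give no criterion in composite degree.

We now describe related work. Bell \cite{Bell} constructed non-isomorphic
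abelian varieties of large dimension whose Mordell--Weil and
Tate--Shafarevich groups agree over every number field. In the opposite
direction, Shiga \cite{ShigaPeriod} showed that the real period determines the
isogeny class of an elliptic curve over $\Q$.

Several of our tools are known. Lowering a Selmer group by twisting at chosen
primes is the method of Mazur and Rubin \cite{MR}. Lemma \ref{fourdescent}
adapts the governing-field description of the Cassels--Tate pairing, for which
see Smith \cite{Smith}. In degree $3$ we use the averages computed in
\cite{BKLS} and \cite{NH,BV}. That a positive proportion of the twists in
Theorem \ref{introrank} have rank one is due to Vatsal \cite{Vatsal}; our
contribution there is the comparison of the two curves.

\subsection{Outline of the proof}

Let $\phi$ be the isogeny. For a matched pair, Cassels' formula reduces the
problem to making the $\phi$-Selmer group small
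(Proposition \ref{sufficient}). In odd degree, all twists in a fixed local
class remain matched, so averaging applies.

In degree $2$, a twist remains matched only if its new ramified primes split
in a fixed extension of degree at most $2$. Unless the isogeny is balanced,
such twists have density zero, so the density theorem used in \cite{Shiga}
is not available. Moreover, a Selmer class may survive all these twists. We
therefore do not insist on $\Sha[2]=0$. We first leave at most one class beyond
torsion (Lemma \ref{lowering}). A further twist by two primes then makes the
$2^\infty$-Selmer group finite (Lemma \ref{fourdescent}). At that point the two
groups $\Sha[2^\infty]$ have the same order and each is the square of a cyclic
group, so they are isomorphic.

\section{Notation}

\begin{itemize}
\item $\phi:E\to E'$ is an isogeny of prime degree $p$ over $K$, with dual
$\hat\phi$. We use the same letters for their quadratic twists.
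\item $|\cdot|_v$ is the normalized absolute value. For finite $v$, let
$\omega_v,\omega_v'$ be minimal differentials on $E,E'$, and write
$\phi^*\omega'_v=\alpha_v\omega_v$. Then $\alpha_v$ is integral and divides
$p$.
\item $\Omega_E=\prod_{v\mid\infty}\int_{E(K_v)}|\omega|_v\cdot
\prod_{v\nmid\infty}|\omega/\omega_v|_v$, where $\omega\neq0$ is any invariant
differential over $K$.
\item $W_v\subset H^1(K_v,E[\phi])$ is the image of $E'(K_v)$, and
$\tau_v=\#W_v/\#E(K_v)[\phi]$. We write $W_v(D)$ for the corresponding group of
the twist by $D$.
\item $\Sel^\phi(E)$ is the Selmer group defined by the $W_v$. It contains
$E'(K)/\phi E(K)$, with quotient $\Sha(E/K)[\phi]$. The groups $\Sel^n(E)$ and
$\Sel^{p^\infty}(E)$ have their usual meaning.
\item Classes $D\in K^\times/K^{\times2}$ are ordered by the product of the
norms of the primes at which $D$ has odd valuation. Proportions are lower
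densities.
\end{itemize}

\section{Tamagawa numbers, periods and Selmer groups}

We use three standard formulas; see \cite[Lemma 3.8]{Schaefer}, \cite{DD} and
\cite{Cassels}:
\begin{align}
\tau_v&=|\alpha_v|_v^{-1}\,\frac{c_v(E')}{c_v(E)}\qquad(v\nmid\infty),
\label{local}\\
\frac{\Omega_{E'}}{\Omega_E}&=\prod_{v\mid\infty}\tau_v\,
\prod_{v\mid p}|\alpha_v|_v^{-1},\label{period}\\
\frac{\#\Sel^\phi(E)}{\#\Sel^{\hat\phi}(E')}
&=\frac{\#E(K)[\phi]}{\#E'(K)[\hat\phi]}\cdot
\frac{\Omega_{E'}\prod_vc_v(E')}{\Omega_E\prod_vc_v(E)}.\label{cassels}
\end{align}
By \eqref{local}, each ratio $c_v(E')/c_v(E)$ is a power of $p$. By
\eqref{period}, the ratio $\Omega_{E'^D}/\Omega_{E^D}$ depends only on the
square classes of $D$ at the places above $p$ and $\infty$.

We also use the following properties of the Cassels--Tate pairing
\cite{CasselsIV,Cassels}. It is alternating, and it is non-degenerate on $\Sha$
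modulo its divisible subgroup. The maps $\phi$ and $\hat\phi$ are adjoint. The
kernel of the induced pairing on $\Sel^{\hat\phi}(E')$ is the image of
$\Sel^p(E)$.

\begin{lemma}\label{star}
Let $q\nmid2$ be a prime of good reduction, and suppose that $\ord_qD$ is odd.
Then $c_q(E^D)=\#E(K_q)[2]$, and $E^D(K_q)$ is the product of $E^D(K_q)[2]$ and
a uniquely $2$-divisible group. In particular
$E^D(K)[2^\infty]\cong E(K)[2]$.
\end{lemma}

\begin{proof}
The reduction has type $I_0^*$, so the component group is killed by $2$. The
points reducing to the identity component form a pro-$\ell$ group, where $\ell$
is the odd residue characteristic.
\end{proof}

\begin{proposition}\label{sufficient}
Suppose that $(E,E')$ is matched and that
$E(K)[p^\infty]\cong E'(K)[p^\infty]$. Put
$\rho=\#\Sel^\phi(E)/\#E(K)[\phi]$.
\begin{enumerate}
\item If $\Sel^{p^\infty}(E)$ is finite, then the first five entries of the BSD
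data agree, and $\#\Sha(E/K)[p^\infty]=\#\Sha(E'/K)[p^\infty]$.
\item If $\rho\le1$, or if $\rho=p$ and $\Sel^{p^\infty}(E)$ is finite, then
$\BSD(E/K)=\BSD(E'/K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The curves have the same $L$-function and the same rank $r$. The map $\phi$
identifies the prime-to-$p$ parts of their torsion subgroups and of their
Tate--Shafarevich groups. In particular $E(K)\cong E'(K)$. By \eqref{cassels},
$\rho$ also equals $\#\Sel^{\hat\phi}(E')/\#E'(K)[\hat\phi]$. Since
$\hat\phi\phi=[p]$,
\[
p^r=\frac{\#\bigl(E'(K)/\phi E(K)\bigr)}{\#E(K)[\phi]}\cdot
\frac{\#\bigl(E(K)/\hat\phi E'(K)\bigr)}{\#E'(K)[\hat\phi]}\le\rho^2 .
\]
Hence $r=0$ in all the cases considered, and both regulators are $1$. The
groups $E(K)$ and $E'(K)$ are then finite of the same order, so each of the two
fractions above equals $1$. Therefore
\begin{equation}\label{kernels}
\#\Sha(E/K)[\phi]=\rho=\#\Sha(E'/K)[\hat\phi].
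\end{equation}
If $\rho\le1$, neither Tate--Shafarevich group has $p$-torsion, and we are done.

Suppose that $\Sel^{p^\infty}(E)$ is finite. Both groups $\Sha[p^\infty]$ are
then finite, and the cokernel of $\phi$ between them is dual to
$\Sha(E'/K)[\hat\phi]$. By \eqref{kernels} they have the same order, which
proves (1). If $\rho=p$, each of them has at most $p^2$ elements killed by $p$
and carries a non-degenerate alternating pairing. Each is thus of the form
$(\Z/p^n\Z)^2$, and the order determines $n$.
\end{proof}

\section{Simultaneous control of the Tate--Shafarevich groups in degree
\texorpdfstring{$2$}{2}}

Let $p=2$. Choose models
\[
E:y^2=x^3+ax^2+bx,\qquad E':y^2=x^3-2ax^2+b'x,\qquad b'=a^2-4b,
\]
with $a,b$ integral. Then $K(E[2])=K(\sqrt{b'})$ and $K(E'[2])=K(\sqrt b)$.

Identify $H^1(K_v,E^D[\phi])$ with $K_v^\times/K_v^{\times2}$. The Kummer map
sends a point $(x,y)$ of $E'^D$ to $x$, except that it sends $(0,0)$ to $b'$
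\cite[X.4.9]{Silverman}. Thus $b'\in\Sel^\phi(E)$, and likewise
$b\in\Sel^{\hat\phi}(E')$. The local conditions for $\phi$ and $\hat\phi$ are
orthogonal complements under the Hilbert symbol $(\ ,\ )_v$, which we take with
values in $\F_2$.

Let $S$ be a finite set of places containing those dividing $2bb'\infty$. Let
$U\subset K^\times/K^{\times2}$ be the group of classes with even valuation
outside $S$, and put $M=K(\sqrt U)$. The Frobenius element of a prime
$q\notin S$ in $\Gal(M/K)$ is a linear form $\lambda_q:U\to\F_2$. By
Chebotarev's theorem, every linear form occurs for infinitely many $q$.

\subsection{Twists that remain matched}

Poitou--Tate duality for $\F_2$ gives the following statement.

\begin{lemma}\label{PT}
Let $\delta_v\in K_v^\times/K_v^{\times2}$ for $v\in S$, and let $Q$ be a finite
set of primes outside $S$. There is $D\in K^\times$ with class $\delta_v$ at
each $v\in S$, and with odd valuation outside $S$ exactly at $Q$, if and only
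if
\[
\sum_{v\in S}(z,\delta_v)_v+\sum_{q\in Q}\lambda_q(z)=0
\qquad\text{for all }z\in U.
\]
\end{lemma}

When $\sum_{q\in Q}\lambda_q=0$, we write $D_Q$ for such an element which is a
square at every place of $S$.

Let $q\notin S$, and let $\ord_qD$ be odd. By Lemma \ref{star},
\begin{equation}\label{allowed}
c_q(E^D)=c_q(E'^D)\iff\lambda_q(b)=\lambda_q(b').
\end{equation}
The same lemma shows that $W_q(D)$ is the image of $E'^D(K_q)[2]$. Put
$\varepsilon=a+2\sqrt b$, which is a unit above $q$. Then
\begin{equation}\label{conditions}
W_q(D)=
\begin{cases}
\{1,D\varepsilon\}&\text{if }\lambda_q(b)=\lambda_q(b')=0,\\
\{1,b'\}=W_q&\text{if }\lambda_q(b)=\lambda_q(b')=1.
\end{cases}
\end{equation}
If $(E,E')$ is matched and every $q\in Q$ satisfies \eqref{allowed}, then its
twist by $D_Q$ is matched. This applies to all the twists in Lemmas
\ref{lowering} and \ref{fourdescent}.

\begin{proposition}\label{finitecheck}
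Some twist of $(E,E')$ is matched if and only if there are classes
$(\delta_v)_{v\in S}$ such that
\begin{enumerate}
\item $c_v(E^{\delta_v})=c_v(E'^{\delta_v})$ for every finite $v\in S$;
\item the right side of \eqref{period}, computed from these local twists,
equals $1$;
\item $\sum_{v\in S}(bb',\delta_v)_v=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The local classes of a matched twist satisfy (1) and (2). They satisfy (3) by
\eqref{allowed} and Hilbert reciprocity. Conversely, choose $q\notin S$ with
$\lambda_q=\sum_{v\in S}(\,\cdot\,,\delta_v)_v$, and apply Lemma \ref{PT} with
$Q=\{q\}$. Condition (3) says that $q$ satisfies \eqref{allowed}, so this twist
is matched.
\end{proof}

\subsection{Lowering the Selmer group}

For the rest of the section, put $s(D)=\dim_{\F_2}\Sel^\phi(E^D)$. When the
twist is matched, this is also $\dim_{\F_2}\Sel^{\hat\phi}(E'^D)$, by
\eqref{cassels}.

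\begin{lemma}\label{lowering}
Let $(E,E')$ be matched, and suppose that one of the following holds.
\begin{enumerate}
\item Neither $b$ nor $b'$ is a square, and $s(1)\ge3$.
\item Both $b$ and $b'$ are squares, and $s(1)\ge2$.
\end{enumerate}
Then there is a set $Q$ such that the twist by $D_Q$ is matched and
$s(D_Q)<s(1)$.
\end{lemma}

\begin{proof}
Let $D=D_Q$, $w\in\Sel^\phi(E^D)$ and $y\in\Sel^{\hat\phi}(E')$. Since $D$ is a
square at $S$, we have $(w,y)_v=0$ for $v\in S$. Reciprocity gives
\begin{equation}\label{reciprocity}
\sum_{q\in Q}\ord_q(w)\,\lambda_q(y)=0.
\end{equation}

(1) Neither Selmer group lies in $\langle b,b'\rangle$. So there is a linear
form $\lambda$ which kills $b$ and $b'$ and is nonzero on both $\Sel^\phi(E)$
and $\Sel^{\hat\phi}(E')$.

The element $\varepsilon$ is not a square in $M$. Otherwise
$\varepsilon\in K^\times K(\sqrt b)^{\times2}$, and its norm $b'$ would be a
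square. The extension $M(\sqrt\varepsilon)/K$ is Galois because
$\sqrt{b'}\in M$. Hence there are primes $q_1,q_2\notin S$ with
$\lambda_{q_1}=\lambda_{q_2}=\lambda$ such that $\varepsilon$ is a square at
$q_1$ and not at $q_2$. Take $Q=\{q_1,q_2\}$.

By \eqref{reciprocity}, the valuations of $w$ at $q_1$ and $q_2$ have the same
parity. If both are odd, then $w=zD$ with $z\in U$, and \eqref{conditions}
makes $z\varepsilon$ a square at both primes. This is impossible, as
$\lambda_{q_1}(z)=\lambda_{q_2}(z)$. So both are even. Then $w\in\Sel^\phi(E)$,
and $\lambda(w)=0$ by \eqref{conditions}. Thus $s(D)\le s(1)-1$.

(2) Two subspaces of $U$ of equal dimension have a common complement. Hence
there is a linear map $(\lambda_1,\lambda_2):U\to\F_2^2$ which is surjective on
both Selmer groups. Let $Q$ consist of three primes with Frobenius elements
$\lambda_1$, $\lambda_2$ and $\lambda_1+\lambda_2$. By \eqref{reciprocity}, the
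three valuations of $w$ have the same parity. The classes for which they are
even form a subgroup of index at most $2$. By \eqref{conditions}, this subgroup
lies in $\Sel^\phi(E)\cap\ker\lambda_1\cap\ker\lambda_2$. Thus
$s(D)\le1+(s(1)-2)$.
\end{proof}

In case (1) one cannot in general continue to $s=1$ in this way. The class
$bb'$ is a square at every prime satisfying \eqref{allowed}. If it belongs to
$\Sel^\phi(E)$, it therefore survives all these twists. The next two lemmas
deal with the remaining class.

\subsection{Finiteness of the \texorpdfstring{$2^\infty$}{2-power}-Selmer group}

\begin{lemma}\label{divisible}
Let $(E,E')$ be matched, with $b,b'$ non-squares and $s(1)=2$. Then
$\Sel^2(E)\to\Sel^{\hat\phi}(E')$ is surjective. If $\Sel^{2^\infty}(E)$ is
infinite, then $\Sel^4(E)\to\Sel^2(E)$ is also surjective.
\end{lemma}

\begin{proof}
There is an exact sequence
\[
0\to\langle b'\rangle\to\Sel^\phi(E)\to\Sel^2(E)\to\Sel^{\hat\phi}(E').
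\]
The image of the last map contains $b$, so its cokernel has dimension at most
$1$. This dimension is even by the Cassels--Tate pairing, and hence is zero.
Thus $\dim\Sel^2(E)=3$. On the other hand,
\[
\dim\Sel^2(E)=1+\operatorname{corank}\Sel^{2^\infty}(E)
+\dim(\Sha/\Sha_{\mathrm{div}})[2],
\]
where $\Sha=\Sha(E/K)$, and the last term is even. If the corank is positive,
that term vanishes. Then $\Sha[2^\infty]$ is divisible, which gives the second
assertion.
\end{proof}

\begin{lemma}\label{fourdescent}
Let $(E,E')$ be matched, with $b,b'$ non-squares and $s(1)=2$. Suppose that
$\Sel^{2^\infty}(E)$ is infinite. Then there is $D$, a square at every place of
$S$, such that the twist by $D$ is matched, $s(D)=2$, and
$\Sel^{2^\infty}(E^D)$ is finite.
\end{lemma}

\begin{proof}
We regard square classes as homomorphisms $G_K\to\F_2$.

\smallskip\noindent\emph{Step 1: two cochains.}
Choose $\lambda:U\to\F_2$ with $\lambda(b)=\lambda(b')=1$. Let
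$x\in\Sel^\phi(E)$ and $y\in\Sel^{\hat\phi}(E')$ be the nontrivial classes
killed by $\lambda$. Then $x$ and $b'$ are linearly independent.

Take a basis $P=(0,0)$, $P_1$ of $E[2]$, so that $gP_1=P_1+b'(g)P$. The cocycle
$X=xP$ represents an element of $\Sel^2(E)$. By Lemma \ref{divisible}, $y$
lifts to an element of $\Sel^2(E)$, represented by a cocycle $Y=\eta P+yP_1$.
Under the Weil pairing, $X\cup Y=x\cup y$ as cochains. Since $(x,y)_v=0$ for
all $v$, there is a continuous cochain $\gamma:G_K\to\F_2$ with
$d\gamma=x\cup y$. Explicitly,
\begin{equation}\label{cochains}
\eta(gh)=\eta(g)+\eta(h)+b'(g)y(h),\qquad
\gamma(gh)=\gamma(g)+\gamma(h)+x(g)y(h).
\end{equation}
Enlarge $S$ so that $\eta$ and $\gamma$ factor through a finite Galois
extension unramified outside $S$, and extend $\lambda$ to the new group $U$.

\smallskip\noindent\emph{Step 2: the twist.}
By \eqref{cochains}, $(\eta,\gamma)$ is a homomorphism $G_M\to\F_2^2$. We claim
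that it is surjective. If $i\eta+j\gamma$ vanishes on $G_M$, then for all
$g\in G_K$,
\[
0=(i\eta+j\gamma)(g^2)=(ib'+jx)(g)\,y(g).
\]
Two nonzero homomorphisms to $\F_2$ take the value $1$ simultaneously at some
$g$. So $ib'+jx=0$, and $i=j=0$. This proves the claim.

Consequently there are $\sigma_1,\sigma_2\in G_K$ inducing $\lambda$ on $M$,
with
\[
\eta(\sigma_1)=\eta(\sigma_2)=0,\qquad\gamma(\sigma_1)=0,\qquad
\gamma(\sigma_2)=1.
\]
By Chebotarev's theorem, choose distinct primes $q_1,q_2\notin S$, and
decomposition groups above them, whose Frobenius elements have these
properties. On the decomposition group at $q_i$, the cocycle $Y$ vanishes
identically, and $\gamma$ is the unramified character sending Frobenius to
$\gamma(\sigma_i)$.

Put $D=D_{\{q_1,q_2\}}$, and let $\chi:G_K\to\F_2$ be its character. The twist
is matched, and $\Sel^\phi(E^D)=\Sel^\phi(E)$ by \eqref{conditions}. In
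particular $s(D)=2$, and $X$ also represents an element of $\Sel^2(E^D)$.

\smallskip\noindent\emph{Step 3: reciprocity.}
Suppose that $\Sel^{2^\infty}(E^D)$ is infinite. Identify $E^D[4]$ with the
group $E[4]$, on which $g$ now acts as $(-1)^{\chi(g)}g$. By Lemma
\ref{divisible}, $X$ lifts to cocycles $Z$ and $Z'$ representing elements of
$\Sel^4(E)$ and $\Sel^4(E^D)$. After adding coboundaries, we may assume that
$2Z=2Z'=X$ as cochains. Then $\xi=Z-Z'$ takes values in $E[2]$. The relation
$Z'(gh)=Z'(g)+(-1)^{\chi(g)}gZ'(h)$ gives $d\xi=\chi\cup X$. Hence
\[
\theta=\xi\cup Y+\chi\cup\gamma
\]
is a $2$-cocycle with values in $\F_2$. We compute its local invariants.

At $v\in S$, the character $\chi$ vanishes. Both $Z$ and $Z'$ are then Kummer
classes for $E/K_v$. So $\xi$ is a cocycle which dies in $H^1(K_v,E)$, that is,
a Kummer class. The same is true of $Y$. The Kummer image is isotropic, so the
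invariant is zero.

At $v\notin S\cup\{q_1,q_2\}$, all the cochains factor through the unramified
quotient of the decomposition group. The invariant is again zero.

At $q_i$ we have $\theta=\chi\cup\gamma$, with $\chi$ ramified and $\gamma$
unramified. The invariant is $0$ at $q_1$ and $1/2$ at $q_2$.

The invariants of $\theta$ thus sum to $1/2$, which is impossible. Therefore
$\Sel^{2^\infty}(E^D)$ is finite.
\end{proof}

\begin{theorem}\label{degreetwo}
Theorem \ref{main} holds for isogenies of degree $2$.
\end{theorem}

\begin{proof}
Twisting does not change the rational $2$-torsion, so
$(2)\Rightarrow(1)\Rightarrow(3)$.

Assume (3). We may suppose that $(E,E')$ itself is matched. Twist by
$D_{\{q\}}$, where $q$ is any of the infinitely many primes with $\lambda_q=0$.
Then apply Lemma \ref{lowering} repeatedly, each time replacing the pair by its
twist and enlarging $S$. All the later twisting elements are squares at $q$.
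By Lemma \ref{star}, the two curves therefore have isomorphic $2$-primary
torsion at every stage.

Since $E(K)[2]\cong E'(K)[2]$, either both or neither of $b,b'$ are squares. If
both are, we reach $s\le1$. If neither is, we reach $s\le2$; when $s=2$, Lemma
\ref{fourdescent} lets us assume that the $2^\infty$-Selmer group is finite. In
each case Proposition \ref{sufficient}(2) applies, with $\rho=2^{s-1}$.

A common twist of non-isomorphic curves is a non-isomorphic pair, so we have
found twins. They have bad reduction at $q$. Varying $q$ gives infinitely many
twists.
\end{proof}

\begin{example}
Let $K=\Q$. Suppose that $b,b'>0$, that $bb'$ is a square, and that $E,E'$ have
the same Tamagawa numbers. For the twist by $D$, the Kummer map shows that
$\tau_\infty=1/2$ if $aD>0$ and $\tau_\infty=1$ if $aD<0$. Also
$|\alpha_2|_2^{-1}\in\{1,2\}$. So Proposition \ref{finitecheck} applies with
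$\delta_v=1$ at finite places and a suitable sign $\delta_\infty$. Hence
infinitely many twists are twins. This covers every pair $(E_m,E'_m)$ of
\cite{Shiga}, without the hypothesis made there on the analytic rank.
\end{example}

\begin{example}
Let $E:y^2=x^3+17x$ and $E':y^2=x^3-68x$ over $\Q$, and let $D$ be square-free.
For odd $D$, the twists have types $II$ and $I_n^*$ with $n\ge1$ at $2$, so
their Tamagawa numbers differ. For even $D$, we have $|\alpha_2|_2^{-1}=2$ and
$\tau_\infty=1$, so their periods differ. Thus condition (3) fails.
\end{example}

\section{Isogenies of odd degree}

Let $p$ be odd. Let $S$ consist of the bad places and the places dividing
$2p\infty$. For $D_0\in K^\times$, let $\Sigma(D_0)$ be the set of square
classes which agree with $D_0$ at every place of $S$. It has positive density.

\begin{lemma}\label{oddclass}
If the twist by $D_0$ is matched, then so is the twist by every
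$D\in\Sigma(D_0)$. For all but at most two classes $D$, neither $E^D(K)$ nor
$E'^D(K)$ has a point of order $p$.
\end{lemma}

\begin{proof}
Outside $S$ the Tamagawa numbers are powers of $2$, by Lemma \ref{star}. Their
ratio is a power of $p$, so they are equal. The other Tamagawa numbers and the
period ratio depend only on the classes at $S$. A point of order $p$ requires
one of the characters $E^D[\phi]$ and $E'^D[\hat\phi]$ to be trivial.
\end{proof}

We need the following special case of the main theorem of \cite{BKLS}.

\begin{theorem}[Bhargava--Klagsbrun--Lemke Oliver--Shnidman]\label{average}
Let $p=3$. If $\prod_v\tau_v=1$ for every twist in $\Sigma(D_0)$, then the
average of $\#\Sel^\phi(E^D)$ over $\Sigma(D_0)$ is $2$.
\end{theorem}

\begin{theorem}\label{degreethree}
Let $p=3$ and $E\not\cong E'$. If the twist by $D_0$ is matched, then at least
half of the twists in $\Sigma(D_0)$ are BSD twins. In particular, Theorem
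\ref{main} holds in degree $3$.
\end{theorem}

\begin{proof}
By Lemma \ref{oddclass}, \eqref{local} and \eqref{period}, Theorem
\ref{average} applies. A nonzero $\phi$-Selmer group has at least $3$ elements,
so at least half of these groups vanish. Now use Lemma \ref{oddclass} and
Proposition \ref{sufficient}(2).
\end{proof}

\begin{proposition}\label{noobstruction}
If $K$ is totally real, then every isogeny of odd prime degree over $K$ has a
matched twist.
\end{proposition}

\begin{proof}
Fix a finite place $v\in S$, and write $\Phi$ for geometric component groups at
$v$. We first find a local twist with $p\nmid\#\Phi(E)$. Suppose that
$p\mid\#\Phi(E)$.

If $v\mid p$, the type is $I_n$, $IV$ or $IV^*$. Since the residue
characteristic is odd, twisting by a uniformizer gives $I_n^*$, $II^*$ or $II$.
These types have component groups of order prime to $p$.

If $v\nmid p$, the identity component is $p$-divisible over the maximal
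unramified extension. So inertia fixes a nonzero vector of $E[p]$, and it acts
unipotently by the Weil pairing. After a ramified quadratic twist it fixes no
nonzero vector, and hence $p\nmid\#\Phi(E)$.

An unramified quadratic twist preserves this property. It multiplies the action
of Frobenius on $\Phi(E')[p]$, a group of order at most $p$, by $-1$. We can
therefore arrange that $p\nmid c_v(E)c_v(E')$. The two Tamagawa numbers are then
equal.

For these local twists we have $\prod_{v\mid p}|\alpha_v|_v^{-1}=p^m$ with
$0\le m\le[K:\Q]$. At a real place, $W_v=0$, and so $\tau_v$ is $1/p$ or $1$
according to whether the points of the kernel are real. Changing the sign of
the twist exchanges the two cases. Choose the first case at exactly $m$ real
places. Weak approximation and \eqref{period} now give a matched twist.
\end{proof}

\begin{theorem}\label{oddtheorem}
Both assertions of Theorem \ref{introodd} hold.
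\end{theorem}

\begin{proof}
Since $K$ has a real place, $\operatorname{End}_K(E)=\Z$, and so
$E\not\cong E'$. Let $D_0$ give a matched twist. Assertion (1) follows from
Theorem \ref{degreethree}.

Let $K=\Q$. By \cite[Theorem 8.2]{DD}, $p$-isogenous curves have equal real
periods exactly when $\sum_q\ord_p(c_q(E)/c_q(E'))$ has the parity of the
analytic rank. So $E^{D_0}$ has root number $+1$. By \cite[Theorem B]{FH}, it
follows that $L(E^D,1)\ne0$ for infinitely many $D\in\Sigma(D_0)$. For these
$D$, the Mordell--Weil and Tate--Shafarevich groups are finite
\cite{Kolyvagin}. Lemma \ref{oddclass} and Proposition \ref{sufficient}(1)
give (2).
\end{proof}

\section{Explicit families and the number of twins}

In this section $K=\Q$ and $p=3$. We write $h(k)$ for the class number of
$\Q(\sqrt k)$. We use the Davenport--Heilbronn theorem with local conditions.

\begin{theorem}[\cite{NH,BV}]\label{DH}
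Among the imaginary quadratic fields with prescribed completions at finitely
many primes, ordered by discriminant, at least half have class number prime
to $3$.
\end{theorem}

\begin{lemma}\label{unramified}
If $\alpha_q$ is a unit and $3\nmid c_q(E')$, then $W_q$ consists of unramified
classes. If $\Q(E[\phi])=\Q(\sqrt k)$ and $3\nmid h(k)$, then
$H^1(\Q,E[\phi])$ has no nonzero class which is unramified at all primes.
\end{lemma}

\begin{proof}
When $\alpha_q$ is a unit, $\phi$ is \'etale and surjective on the identity
components of the N\'eron models. It is therefore surjective on their points
over the strict henselization of $\Z_q$. Every point of $E'(\Q_q)$ has a
prime-to-$3$ multiple in the identity component. This proves the first
assertion. For the second, restriction to $\Q(\sqrt k)$ is injective, and a
nonzero class would define an unramified cyclic cubic extension.
\end{proof}

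\subsection{Twins with \texorpdfstring{$j$}{j}-invariant zero}

\begin{proposition}\label{mordell}
Let $k<0$ be square-free, with $k\equiv30\pmod{36}$ and $3\nmid h(k)$. Then
\[
E:y^2=x^3+k\qquad\text{and}\qquad E':y^2=x^3-27k
\]
are BSD twins.
\end{proposition}

For instance, $k=-6$ gives the twins $y^2=x^3-6$ and $y^2=x^3+162$.

\begin{proof}
The bad primes are those dividing $k$. By Tate's algorithm, both equations are
minimal, and both curves have type $II$ at every bad prime, except that $E'$
has type $IV^*$ at $3$. Since $-27k/81\equiv-1\pmod3$ is not a square,
$c_3(E')=1$. Thus all the Tamagawa numbers are $1$.

The isogeny $\phi(x,y)=\bigl(x+4k/x^2,\ y(1-8k/x^3)\bigr)$ preserves $dx/2y$,
so every $\alpha_q$ is a unit. Its kernel is generated by $(0,\sqrt k)$, which
is not real. By \eqref{period}, the pair is matched. Lemma \ref{unramified}
gives $\Sel^\phi(E)=0$. Neither $k$ nor $-3k$ is a square, so neither curve has
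a rational point of order $3$. Apply Proposition \ref{sufficient}(2).
\end{proof}

\begin{theorem}\label{count}
We have
\[
\Bigl(\frac1{8\pi^2}+o(1)\Bigr)X^{1/2}\le T(X)\le I(X)\ll X^{1/2}.
\]
The curves with $j\neq0$ contribute $o(X^{1/2})$ to $T(X)$.
\end{theorem}

\begin{proof}
The square-free integers congruent to $30$ modulo $36$ have density
$\frac1{36}\prod_{q\ge5}(1-q^{-2})=1/(4\pi^2)$. The lower bound follows from
Proposition \ref{mordell} and Theorem \ref{DH}.

A curve counted by $I(X)$ has an isogeny of some prime degree $\ell$. There are
$O(X^{1/2})$ curves with $j=0$ and $O(X^{1/3})$ with $j=1728$. We now exclude
these.

Let $\ell\ge5$. The curves with a given invariant $j$ have coefficients
$(A_0d^2,B_0d^3)$ with $d\in\Z$, where $\max(|A_0|^3,B_0^2)\gg H(j)$ and $H$ is
the height of a rational number. So $O((X/H(j))^{1/6})$ of them have height at
most $X$. By Mazur's theorem \cite{Mazur}, apart from finitely many $j$ we have
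$\ell\in\{5,7,13\}$. Then $j$ is the value at some $t\in\Q$ of a fixed rational
function of degree $\ell+1\ge6$. The total is
\[
\ll\sum_{H(t)\ll X^{1/6}}\frac{X^{1/6}}{H(t)}\ll X^{1/3}.
\]

For $\ell=3$, the number of curves with $j\neq0$ is $O(X^{1/3}\log X)$, by
\cite{PPV}.

Let $\ell=2$. Moving a point of order $2$ to the origin gives a model
$y^2=x^3+ax^2+bx$ with integers $a\ll X^{1/6}$ and $b\ll X^{1/3}$. There are
$O(X^{1/2})$ such pairs, which proves the upper bound. Those for which $b$ or
$b'$ is a square number $o(X^{1/2})$. For the others, in the absence of an odd
isogeny, the only possible twin is $E'$. If an odd prime $q\nmid a$ divides $b$
exactly once, the types at $q$ are $I_2$ and $I_1$, so the Tamagawa numbers
differ. The pairs $(a,b)$ with no such prime have density at most
$\prod_{q>2}\bigl(1-q^{-1}(1-q^{-1})^2\bigr)=0$.
\end{proof}

\subsection{Twins of rank one}

Consider the three curves of conductor $19$:
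\begin{align*}
E_0&:y^2+y=x^3+x^2+x,\\
E_1&:y^2+y=x^3+x^2-9x-15,\\
E_2&:y^2+y=x^3+x^2-769x-8470.
\end{align*}
By \cite{Cremona}, they have split multiplicative reduction at $19$ and minimal
discriminants $-19$, $-19^3$ and $-19$. There are $3$-isogenies
$\phi_1:E_0\to E_1$ and $\phi_2:E_1\to E_2$ whose kernels are generated by
rational points.

\begin{theorem}\label{rankone}
Let $D<0$ be square-free, with $D\equiv5\pmod{12}$,
$\bigl(\frac D{19}\bigr)=1$ and $3\nmid h(D)$. Then $E_0^D$ and $E_2^D$ are BSD
twins of rank one, with the same Kodaira symbols and minimal discriminant. Such
$D$ have positive lower density.
\end{theorem}

\begin{proof}
The density assertion follows from Theorem \ref{DH}.

Both curves have type $I_1$ at $19$, type $I_0^*$ at the primes dividing $D$,
and minimal discriminant $-19D^6$. The Tamagawa numbers of $E_0^D,E_1^D,E_2^D$
at $19$ are $1,3,1$. Elsewhere they agree and are prime to $3$.

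A rational point of order $3$ has nonzero reduction at the good prime $3$. So
$\phi_1$ and $\phi_2$ are \'etale at $3$. As $3\nmid D$, all the $\alpha_q$ of
their twists are units. The twisted kernels are defined over $\Q(\sqrt D)$ and
are not real. Hence the three periods agree, by \eqref{period}. None of the
three twists has a rational point of order $3$.

By Lemma \ref{unramified}, $\Sel^{\phi_2}(E_1^D)=0$. The same lemma embeds
$\Sel^{\phi_1}(E_0^D)$ into the quotient of $H^1(\Q_{19},\Z/3\Z)$ by its
unramified subgroup, which has order $3$. Formula \eqref{cassels} now forces
\[
\#\Sel^{\phi_1}(E_0^D)=3,\qquad\Sel^{\hat\phi_1}(E_1^D)=0,\qquad
\#\Sel^{\hat\phi_2}(E_2^D)=3.
\]
Thus $\Sel^3(E_0^D)$ and $\Sel^3(E_2^D)$ have order $3$. By the Cassels--Tate
pairing, the $3^\infty$-Selmer corank is $1$.

We apply the converse theorem of \cite{CGLS}. It states that an elliptic curve
over $\Q$ of $p^\infty$-Selmer corank $1$ has rank $1$, provided that $p$ is an
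odd prime of good reduction and the curve has a $p$-isogeny whose kernel
character is neither trivial nor cyclotomic on $G_{\Q_p}$. Here that character
is the unramified quadratic one, because $D\equiv2\pmod3$. So the rank is $1$,
and
\[
\Sha(E_0^D/\Q)[3]=\Sha(E_2^D/\Q)[3]=0.
\]
Since $\psi=\phi_2\phi_1$ has degree $9$, the Tate--Shafarevich groups are
isomorphic, and so are the Mordell--Weil groups.

It remains to compare the regulators. On rational points, $\phi_1$ has cokernel
of order $3$ and $\phi_2$ is surjective. Let $P_0,P_2$ generate
$E_0^D(\Q),E_2^D(\Q)$ modulo torsion. Then $\psi P_0=\pm3P_2$ modulo torsion.
Therefore
\[
9\,\hat h(P_0)=\hat h(\psi P_0)=9\,\hat h(P_2).\qedhere
\]
\end{proof}

The same height computation, for an isogeny of degree $N$ between curves of
rank $r$, shows that equal regulators force $N^r$ to be a square. So twins of
odd rank can occur only in square degree.

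We summarize the two explicit families.

\begin{center}
\begin{tabular}{lll}
\toprule
& Proposition \ref{mordell} & Theorem \ref{rankone}\\
\midrule
Degree of the isogeny & $3$ & $9$\\
Rank & $0$ & $1$\\
$\Sha[3^\infty]$ & $0$ & $0$\\
Same Kodaira symbols and discriminant & no & yes\\
Number of height at most $X$ & $\asymp X^{1/2}$ & $\asymp X^{1/6}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{Bell} J. Bell, \emph{Non-isomorphic abelian varieties with the same
arithmetic}, 2025.

\bibitem{BKLS} M. Bhargava, Z. Klagsbrun, R. J. Lemke Oliver and A. Shnidman,
\emph{$3$-isogeny Selmer groups and ranks of abelian varieties in quadratic
twist families over a number field}, Duke Math. J. \textbf{168} (2019).

\bibitem{BV} M. Bhargava and I. Varma, \emph{The mean number of $3$-torsion
elements in the class groups and ideal groups of quadratic orders}, Proc. Lond.
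Math. Soc. \textbf{112} (2016).

\bibitem{CasselsIV} J. W. S. Cassels, \emph{Arithmetic on curves of genus $1$.
IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. \textbf{211} (1962).

\bibitem{Cassels} J. W. S. Cassels, \emph{Arithmetic on curves of genus $1$.
VIII. On conjectures of Birch and Swinnerton-Dyer}, J. Reine Angew. Math.
\textbf{217} (1965).

\bibitem{CGLS} F. Castella, G. Grossi, J. Lee and C. Skinner, \emph{On the
anticyclotomic Iwasawa theory of rational elliptic curves at Eisenstein
primes}, Invent. Math. \textbf{227} (2022).

\bibitem{Cremona} J. E. Cremona, \emph{Algorithms for Modular Elliptic Curves},
2nd ed., Cambridge University Press, 1997.

\bibitem{DD} T. Dokchitser and V. Dokchitser, \emph{Local invariants of
isogenous elliptic curves}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for
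automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. \textbf{142}
(1995).

\bibitem{Kolyvagin} V. A. Kolyvagin, \emph{Euler systems}, The Grothendieck
Festschrift, Vol. II, Birkh\"auser, 1990.

\bibitem{Mazur} B. Mazur, \emph{Rational isogenies of prime degree}, Invent.
Math. \textbf{44} (1978).

\bibitem{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and
Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010).

\bibitem{NH} J. Nakagawa and K. Horie, \emph{Elliptic curves with no rational
points}, Proc. Amer. Math. Soc. \textbf{104} (1988).

\bibitem{PPV} M. Pizzo, C. Pomerance and J. Voight, \emph{Counting elliptic
curves with an isogeny of degree three}, Proc. Amer. Math. Soc. Ser. B
\textbf{7} (2020).

\bibitem{Schaefer} E. F. Schaefer, \emph{Class groups and Selmer groups},
J. Number Theory \textbf{56} (1996).

\bibitem{Shiga} A. Shiga, \emph{Infinitely many pairs of non-isomorphic elliptic
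curves sharing the same BSD invariants}, arXiv preprint, July 2025.

\bibitem{ShigaPeriod} A. Shiga, \emph{When the BSD real period remembers
elliptic curves over $\Q$}, arXiv:2610.06015.

\bibitem{Silverman} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves},
2nd ed., Springer, 2009.

\bibitem{Smith} A. Smith, \emph{Governing fields and statistics for $4$-Selmer
groups and $8$-class groups}, arXiv preprint, 2016.

\bibitem{Vatsal} V. Vatsal, \emph{Rank-one twists of a certain elliptic curve},
Math. Ann. \textbf{311} (1998).

\end{thebibliography}

\end{document}
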